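\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}

\title[Level sets of Green functions on Riemannian manifolds]{Convexity of level sets of Green functions on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabriel's theorem says that the Green function of a convex Euclidean domain has convex level sets. We extend it to arbitrary Riemannian manifolds and find the sharp condition for the extension. On a surface the theorem holds for every sufficiently small convex domain. In dimension $n\geq 3$ it holds for a convex domain of diameter $\rho$ with interior touching balls of radius $\ell$ whenever $\La\rho^2\ln(2\rho/\ell)\le c(n)$, where $\La$ bounds the curvature and its first two derivatives. The pole and the eccentricity of the domain are arbitrary.

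The logarithm is optimal near every point at which the sectional curvatures are not all equal. Hence Gabriel's theorem holds for all small convex domains exactly on surfaces and on manifolds of constant curvature. As an application we obtain a higher dimensional isoperimetric inequality for the area of the level sets.
\end{abstract}

\maketitle

\section{Introduction}

Whether a harmonic function inherits the convexity of its domain is a classical question. The level curves of the Green function of a convex plane domain are convex \cite{ah}, and Gabriel \cite{gab} proved the same in $\R^3$. His theorem was carried over to all dimensions and to other equations by Lewis \cite{lew} and Caffarelli--Spruck \cite{cs}; see also Borell \cite{bo}. On manifolds it is known in constant curvature, by work of Papadimitrakis \cite{pa} and Ma--Zhang \cite{mz}. Adamowicz and Veronelli \cite{av} studied level curves of harmonic functions $u$ on surfaces of variable curvature $K$. They found a differential equation for the curvature of these curves, and deduced minimum principles under sign conditions on $K$ and on $\langle\nabla K,\nabla u\rangle$.

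The closest recent work concerns the first Dirichlet eigenfunction. It is log-concave on convex domains in a class of positively curved surfaces, by Khan--Nguyen--Tuerkoen--Wei \cite{kntw}, and in complex projective spaces under lower bounds for the boundary curvature, by Xia \cite{xia} and Cho \cite{cho}. Without such bounds log-concavity fails there \cite{fail}. In dimension at least three, even quasi-concavity on all small convex domains forces constant nonnegative curvature \cite{char}. Concavity principles for other problems are available on rotationally symmetric domains \cite{ist} and on locally symmetric spaces \cite{al}. We know of no earlier convexity theorem for Green functions of general convex domains in variable curvature.

The aim of this paper is to prove Gabriel's theorem on an arbitrary Riemannian manifold, with no symmetry and no sign condition on the curvature, and to locate the point at which it breaks down. Below, $G$ is the Green function of a smooth strictly convex domain $\Om$ with an arbitrary pole $p$. The diameter of $\Om$ is at most $\rho$, and $\La$ bounds the curvature tensor and its first two derivatives at scale $\rho$; see \eqref{H}.

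We describe the results section by section. In {\bf Section 2} we treat surfaces. If $\La\rho^2$ is below a universal constant, then the geodesic curvature $k$ of the level curves satisfies
\[
k\ \geq\ \frac{G}{64\,\rho\,\dist(\cdot,p)\,|\nabla G|}\ >\ 0
\]
(Theorem~\ref{thm-surf}). Nothing is assumed about the shape of $\Om$. The proof combines the equation of \cite{av} with a barrier that cancels the term $\langle\nabla K,\nabla G\rangle$.

{\bf Section 3} contains the main result, Theorem~\ref{thm-main}. Let $n\geq3$, and suppose that every point of $\partial\Om$ is touched from inside by a ball of radius $\ell$. Then
\begin{equation}\label{intro-cond}
\La\rho^2\,\ln\frac{2\rho}{\ell}\le c(n)\qquad\Longrightarrow\qquad \nabla^2\big(G^{-2}\big)>0\ \hbox{ in }\Om\setminus\{p\}.
\end{equation}
In particular $G$ has no critical points and all its level sets are strictly convex. The condition allows needles, slabs, almost flat faces, and edges rounded at the scale $\rho\, e^{-c/(\La\rho^2)}$. If moreover $\Ric\le0$, then the area $L(t)$ of the level sets satisfies $(\ln L)''>0$ (Corollary~\ref{cor-iso}). This is a higher dimensional counterpart of the isoperimetric inequality of \cite{av}.

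In {\bf Section 4} we prove that the logarithm in \eqref{intro-cond} cannot be improved. Near any point at which the sectional curvatures are not all equal, and for all small $\rho$, we construct a convex domain with $\ell\geq\rho\, e^{-C/\rho^2}$ whose Green function has a nonconvex level set (Theorem~\ref{thm-sharp}). It follows that Gabriel's theorem holds for all small convex domains if and only if $n=2$ or the curvature is constant (Corollary~\ref{cor-char}). For $n\ge3$ this last statement is the analogue for Green functions of the characterization in \cite{char}, which our proof does not use.

All our positive results concern domains that are small compared with the curvature radius, and we make no claim about large ones. Two computations are postponed to Appendices A and B.

\section{Level curves on surfaces}

We first fix the setting, which is common to all dimensions $n\geq2$. By a \emph{convex domain} in a smooth Riemannian manifold $(M^n,g)$ we mean a relatively compact connected open set $\Om$ whose boundary is smooth and has positive definite second fundamental form. No quantitative lower bound for this form is ever used. The Green function $G$ with pole $p\in\Om$ is positive, vanishes on $\partial\Om$, and is considered up to a constant factor. We write $d=\dist(\cdot,p)$ and assume that
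\begin{equation}\label{H}\tag{H}
\diam\Om\le\rho,\qquad {\rm inj}\geq10\rho\quad\hbox{and}\quad |\Rm|+\rho|\nabla\Rm|+\rho^2|\nabla^2\Rm|\le\La\quad\hbox{within distance $10\rho$ of }\Om .
\end{equation}
We say that $\Om$ has \emph{interior balls of radius $\ell$} if each point of $\partial\Om$ lies on the boundary of a geodesic ball of radius $\ell$ contained in $\Om$.

In the proofs of Sections 2 and 3 we rescale so that $\rho=1$, we take $\La$ smaller than a dimensional constant, and $c,C$ denote positive constants depending only on $n$. The metric is then $C\La$-close in $C^2$ to the Euclidean one in normal coordinates, and minimizing geodesics between points of $\overline\Om$ are unique. The domain $\Om$ is geodesically convex, because the set of pairs joined by a geodesic inside $\Om$ is open and closed in $\Om\times\Om$. Rauch's comparison theorem gives the following \emph{cone property} of any geodesically convex $E\subset\Om$. If $\gamma:[0,1]\to E$ is a geodesic, then
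\begin{equation}\label{cone}
B(\gamma(1),s)\subset E\quad\Longrightarrow\quad B(\gamma(t),ts/2)\subset E,\qquad 0<t\le1 .
\end{equation}

Both of our convexity theorems are proved by the continuity method, in the tradition of \cite{cs, swyy}. The following deformation keeps control of the interior balls.

\begin{lem}\label{lem-def}
Let $\Om$ be a convex domain satisfying \eqref{H} with $\rho=1$ and with interior balls of radius $\ell$. Let $B(o,\ep)$ be a largest ball in $\Om$, and let $p\in\Om$. There is a path of triples (metric, convex domain, pole), continuous in $C^\infty$, from the Euclidean ball of radius $\ep/2$ with pole at its centre $o$ to $(g,\Om,p)$. Every domain on the path satisfies \eqref{H} with the same $\rho$ and $\La$, contains $B(o,\ep/2)$, has inradius at most $\ep$, and has interior balls of radius $c\ell^3$.
\end{lem}

\begin{proof}
Let $s$ be the signed distance to $\partial\Om$, negative inside. It is smooth where $|s|\le\ell/2$, and there the Riccati equation gives $-C\La|s|\,g\le\nabla^2s\le C\ell^{-1}g$. Choose a smooth convex function $\theta$ with $\theta(s)=s$ for $s\geq-\ell/4$, $\theta(s)=-\theta_0$ for $s\le-\ell/2$, and $\theta''\le C/\ell$. Then $\ell/4\le\theta_0\le\ell/2$, and convexity gives $\theta'(s)|s|\le|\theta(s)|$ for $s\le0$. With $r=\dist(\cdot,o)$, put
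\[
F_t=\theta(s)+t\,(r^2-\ep^2/4),\qquad \Om_t=\{F_t<0\},\qquad t\geq0 .
\]
Then $B(o,\ep/2)\subset\Om_t\subset\Om_0=\Om$, and $\Om_t\to B(o,\ep/2)$ smoothly as $t\to\infty$. In $\overline\Om$ we have
\begin{equation}\label{hessFt}
\nabla^2F_t\geq\big(t-C\La|\theta(s)|\big)g .
\end{equation}
On $\partial\Om_t$ we have $|\theta(s)|\le t$, so this Hessian is positive definite for $t>0$.

Now integrate \eqref{hessFt} along a geodesic from $o$ to a zero of $F_t$, using $F_t(o)=-\theta_0-t\ep^2/4$ and $|\theta(s)|\le\theta_0$. At that zero we get
\[
\partial_rF_t\geq\theta_0/2+t\ep^2/4\geq c(1+t)\ell^2 .
\]
So $\Om_t$ is smooth and star-shaped, and it is a convex domain. Since $|\nabla^2F_t|\le C(1+t)/\ell$, it has interior balls of radius $c\ell^3$.

The path has three parts. First take the balls of radius $\ep/2$ about $o$ in the metrics $\lambda^{-2}g$, written in normal coordinates, with $\lambda$ going from $0$ to $1$. Next take $\Om_t$, with $t$ going from $\infty$ to $0$. Finally move the pole from $o$ to $p$.
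\end{proof}

Along this path $G$ varies continuously in $C^2$ up to the boundary, away from the pole. Its asymptotics at the pole, with two derivatives, are uniform along the path.

For the rest of the section $n=2$. For a harmonic function $u$ without critical points let $k=-\dv(\nabla u/|\nabla u|)$, which is positive where the superlevel sets are strictly convex.

\begin{lem}\label{lem-Z}
Let $u>0$ be harmonic without critical points, let $\beta>0$ be smooth, and set
\[
\phi=\frac{k}{|\nabla u|},\qquad \psi=\frac{u}{|\nabla u|^2},\qquad Z=\phi-\beta\psi .
\]
Then
\begin{equation}\label{eq-Z}
\Delta Z+(2K-4\beta)Z\le\frac{\langle\nabla(K-2\beta),\nabla u\rangle}{|\nabla u|^2}-\beta\psi\,(\Delta\ln\beta-4\beta).
\end{equation}
\end{lem}

\begin{proof}
Use $u$ and a local harmonic conjugate $v$ as coordinates, so that $g=e^{2\sigma}(du^2+dv^2)$. Let $\Delta_0=e^{2\sigma}\Delta$ be the flat Laplacian. Then
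\[
\phi=-\sigma_u,\qquad \psi=ue^{2\sigma},\qquad \Delta_0\sigma=-Ke^{2\sigma},\qquad f_u=\langle\nabla f,\nabla u\rangle/|\nabla u|^2\ \hbox{ for every }f .
\]
Differentiating the third relation in $u$ gives
\[
\Delta\phi+2K\phi=K_u,
\]
which is the equation of \cite[Section 4]{av}. Put $\chi=\ln\beta+2\sigma$, so that $\beta\psi=ue^\chi$. Then $\Delta_0(ue^\chi)\geq e^\chi(2\chi_u+u\Delta_0\chi)$, that is,
\[
\Delta(\beta\psi)\geq2\beta_u-4\beta\phi+\beta\psi(\Delta\ln\beta-2K).
\]
Subtract, and substitute $\phi=Z+\beta\psi$ in the term $4\beta\phi$.
\end{proof}

\begin{theorem}[Gabriel's theorem on surfaces]\label{thm-surf}
There is a universal $c_2>0$ with the following property. Let $\Om$ be a convex domain in a surface, satisfying \eqref{H} with $\La\rho^2\le c_2$. Then, for every pole $p\in\Om$,
\begin{equation}\label{est-surf}
k\geq\frac{G}{64\,\rho\,d\,|\nabla G|}\qquad\hbox{in }\Om\setminus\{p\}.
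\end{equation}
In particular all superlevel sets of $G$ are geodesically convex.
\end{theorem}

\begin{rem}
The first term on the right of \eqref{eq-Z} has no sign in general. We remove the contribution of $K$ by including $K/2$ in $\beta$. The same shift is used for the first eigenfunction in \cite{kntw}. Here the singularity of $G$ allows a further term in $\beta$, which makes a sign condition on $K$ unnecessary.
\end{rem}

\begin{proof}
Let $\rho=1$ and normalize $G=-\ln d+O(1)$. Since $\Om$ is a smooth disc, the Riemann mapping theorem and the Hopf lemma give $\nabla G\neq0$ in $\overline\Om\setminus\{p\}$. Set
\[
b=\frac{e^d}{32\,d},\qquad \beta=b+\frac K2 .
\]
As $d\le1$, the function $b$ is nonincreasing in $d$. From $\Delta d=1/d+O(\La d)$ we get $\Delta\ln b=1/d+O(\La)$. The function $f=K/(2b)=16Kde^{-d}$ satisfies $|f|+|\nabla f|\le C\La$ and $|\Delta f|\le C\La/d$. Since $\beta=b(1+f)$, for small $\La$ we obtain
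\begin{equation}\label{beta2}
\beta\geq\frac1{64\,d},\qquad \Delta\ln\beta\geq\frac{1-C\La}{d}\geq4\beta .
\end{equation}

\emph{Claim:} if
\begin{equation}\label{radial}
\langle\nabla G,\nabla d\rangle\le0\qquad\hbox{in }\overline\Om\setminus\{p\},
\end{equation}
then \eqref{est-surf} holds and the inequality \eqref{radial} is strict.

\emph{Proof of the claim.} Apply Lemma~\ref{lem-Z} to $u=G$. We have $K-2\beta=-2b$ and $\langle\nabla b,\nabla G\rangle\geq0$. So \eqref{eq-Z} and \eqref{beta2} give $\Delta Z-4bZ\le0$. On $\partial\Om$ we have $Z=\phi>0$. At the pole $\phi\to1$ and $\beta\psi\to0$. Hence $Z$ has no negative minimum, and $Z\geq0$ gives \eqref{est-surf}.

It follows that $k>0$ in $\overline\Om\setminus\{p\}$, so the restriction of $G$ to a geodesic has negative second derivative at each of its critical points. This shows that the superlevel sets are convex. Along a geodesic issuing from $p$ the derivative of $G$ is initially negative, and therefore it can never vanish. The claim is proved.

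Along the path of Lemma~\ref{lem-def}, condition \eqref{radial} is closed. By the claim it is also open. It holds for the Euclidean disc with central pole, and hence it holds for $(g,\Om,p)$.
\end{proof}

\section{Level sets in higher dimensions}

In this section $n\geq3$. We put
\[
w=-\ln G,\qquad q=|\nabla w|,\qquad T=\nabla^2w+2\,dw\otimes dw=3\,dw\otimes dw-\frac{\nabla^2G}{G}.
\]
Then $\Delta w=q^2$, $\tr T=3q^2$ and $\nabla^2(G^{-2})=2G^{-2}T$. Our goal is a lower bound $T>\beta(w)g$ with $\beta>0$.

The curvature of $M$ enters the equation for $T$ through $\nabla^2G/G$. Near a sharp edge of $\Om$ this term has size $q^2$, and it uses up an amount of convexity of order $\La$ for each unit of $w$. It becomes harmless only at distances from $\partial\Om$ much smaller than $\ell$. The convexity available and the relevant range of $w$ both turn out to be inversely proportional to the inradius, and this is why the eccentricity drops out of the final condition.

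We start with a Harnack inequality. For $B(a,s)\subset\Om$ write $m(a,s)=\inf_{B(a,s/2)}G$.

\begin{lem}\label{lem-har}
If $B(a,s)$ and $B(a',s')$ lie in $\Om$ and $s'\le s$, then
\[
\Big|\ln\frac{m(a,s)}{m(a',s')}\Big|\le C\Big(1+\frac{\dist(a,a')}{s}\Big)\ln\frac{2s}{s'} .
\]
\end{lem}

\begin{proof}
The function $G$ is positive and superharmonic in $\Om$. Comparison with a radial subharmonic function shows that, for a ball contained in $\Om$ and fixed $0<\lambda<\lambda'<1$, the infima of $G$ over the concentric balls with radii reduced by the factors $\lambda$ and $\lambda'$ are comparable.

Let $\gamma:[0,1]\to\Om$ be the geodesic from $a'$ to $a$. Applying \eqref{cone} from both ends gives $B(\gamma(t),s_t)\subset\Om$, where $s_t=(s'+ts)/8$. So $\ln m(\gamma(t),s_t)$ changes by at most $C$ when $t$ increases by $c\,s_t/(s+\dist(a,a'))$. The number of such steps is at most $1+C(s+\dist(a,a'))\int_0^1dt/s_t$.
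\end{proof}

In the next lemma $\rho=1$. We assume that $\Om$ contains $B(o,\ep/2)$, has inradius at most $\ep$, and has interior balls of radius $\ell_1\le\ep/2$, where $\ep\le1/2$. We normalize $G$ by $m(o,\ep/2)=1$.

\begin{lem}\label{lem-est}
There are dimensional constants $c_1,C_1$ such that
\[
\sigma=c_1\ep\qquad\hbox{and}\qquad w_0=\frac{C_1}{\ep}\ln\frac2{\ell_1}
\]
satisfy $1/w_0\le\sigma\le1/n$ and have the following property. If $T>0$ in $\Om\setminus\{p\}$, then
\begin{equation}\label{est-q}
\frac1q\le20\,\ep\,e^{-\sigma|w|},\qquad\qquad \frac{|\nabla^2G|}{G}\le C\,q^2e^{-w/w_0}.
\end{equation}
\end{lem}

\begin{proof}
Let $D$ be the distance to $\partial\Om\cup\{p\}$. From $T>0$ and $\tr T=3q^2$ we get $q>0$ and
\begin{equation}\label{crude}
|\nabla q|\le5q^2,\qquad |\nabla^2G|/G\le Cq^2 .
\end{equation}
So $1/q$ is $5$-Lipschitz. It tends to $0$ at $\partial\Om$ and at $p$, whence $1/q\le5D$.

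The function $G$ is harmonic in $B(x,D(x))$, so $G(x)$ is comparable to $m(x,D(x))$. Since $D\le\ep$, Lemma~\ref{lem-har} gives $|w|\le C\ep^{-1}\ln(4\ep/D)$. For small $c_1$ this means $D\le4\ep e^{-\sigma|w|}$, and the first estimate follows.

For the second, fix $x$. Let $d_\partial=\dist(x,\partial\Om)$, let $x_0$ be a nearest boundary point, and let $s=c_0\min(\ell_1,d(x))$ with $c_0$ small. If $d_\partial\geq s$, put $a=x$. Otherwise let $B(a,s)$ be the interior ball touching $\partial\Om$ at $x_0$. In the same way choose $B(a_1,\ell_1)\subset\Om$ with $\dist(a_1,x)\le\ell_1$. We claim that, for large $C_1$,
\begin{equation}\label{cork}
m(a,s)\geq e^{-w_0}.
\end{equation}
By Lemma~\ref{lem-har}, $t:=m(a_1,\ell_1)\geq\exp(-C\ep^{-1}\ln(2/\ell_1))$. If $d(x)\geq\ell_1$, the same lemma gives $m(a,s)\geq ct$. If $d(x)<\ell_1$, we use that $\{G\geq t\}$ is geodesically convex, because $G^{-2}$ is convex. This set contains $p$ and $B(a_1,\ell_1/2)$. By \eqref{cone} it contains a ball of radius $d(x)/4$ with centre within $2d(x)$ of $p$. Lemma~\ref{lem-har} again gives $m(a,s)\geq ct$, which proves \eqref{cork}.

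Next we show that
\begin{equation}\label{deep}
|\nabla^2G|/G\le Cq^2e^{(w_0-w)/2}\qquad\hbox{at }x.
\end{equation}
If $d_\partial\geq s/8$, then $G(x)\geq c\,m(a,s)$. So $w\le w_0+C$, and \eqref{deep} follows from \eqref{crude}.

Let $d_\partial<s/8$. Then $G$ is harmonic in $\Om\cap B(x_0,8s)$. By convexity and the interior ball condition, $\partial\Om$ is there a graph with second derivatives bounded by $C/\ell_1$. We use three standard estimates at scale $s$. The Carleson estimate \cite{cfms} gives $G\le CG(a)$ in $\Om\cap B(x_0,2s)$. The boundary $C^{1,1/2}$ estimate \cite[Section 8.11]{gt}, followed by the interior Schauder estimate, gives $|\nabla^2G(x)|\le CG(a)s^{-3/2}d_\partial^{-1/2}$. The Hopf barrier in $B(a,s)$ gives $G(x)\geq cG(a)d_\partial/s$. As $1/d_\partial\le1/D\le5q$, we conclude that
\[
\frac{|\nabla^2G|}{G}\le\frac{C}{d_\partial^2}\Big(\frac{d_\partial}{s}\Big)^{1/2}\le Cq^2\Big(\frac{G(x)}{G(a)}\Big)^{1/2}\le Cq^2e^{(w_0-w)/2}.
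\]
This proves \eqref{deep}. Finally, we may enlarge $C_1$ so that $w_0\geq1/\sigma\geq2$. Then $\min(1,e^{(w_0-w)/2})\le e^{1-w/w_0}$, and \eqref{crude} and \eqref{deep} give the second estimate in \eqref{est-q}.
\end{proof}

The last ingredient is a pointwise inequality at a touching point. It is an infinitesimal and quantitative form of the concavity maximum principles of Korevaar \cite{ko} and Kennington \cite{ke}. The proof is in Appendix A.

\begin{lem}\label{lem-touch}
Let $\beta$ be a smooth function of one variable with $|\beta'|\le\beta$. Suppose that $S=T-\beta(w)g$ is nonnegative near a point $x\in\Om\setminus\{p\}$ and has a null vector at $x$. Then, at $x$,
\[
(\beta''-\beta')\,q^2\le6\beta^2+C\La\Big(\frac{|\nabla^2G|}{G}+\beta+q\Big).
\]
\end{lem}

\begin{theorem}[Gabriel's theorem on Riemannian manifolds]\label{thm-main}
For every $n\geq3$ there is $c_n>0$ with the following property. Let $\Om$ be a convex domain in a Riemannian $n$-manifold, satisfying \eqref{H} and having interior balls of radius $\ell$. If
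\begin{equation}\label{cond}
\La\rho^2\,\ln\frac{2\rho}{\ell}\le c_n,
\end{equation}
then for every pole $p\in\Om$ the Hessian of $G^{-2}$ is positive definite in $\Om\setminus\{p\}$. In particular, $G$ has no critical points, its level sets have positive principal curvatures, and its superlevel sets are geodesically convex.
\end{theorem}

\begin{rem}
The theorem is not obtained by perturbing a compact family of Euclidean domains. The ratio of inradius to diameter may be as small as $e^{-c/(\La\rho^2)}$, and the pole may be arbitrarily close to $\partial\Om$. The principal curvatures of $\partial\Om$ may be much smaller than $\La\rho$, so that $\Om$ need not be convex in normal coordinates.
\end{rem}

\begin{proof}
Let $\rho=1$. Take the path of Lemma~\ref{lem-def} and put $\ell_1=c\ell^3$. Normalize $G$ along the path by $m(o,\ep/2)=1$. The numbers $\sigma$ and $w_0$ of Lemma~\ref{lem-est} are the same for all triples on the path. With a small dimensional constant $a\in(0,1)$, define
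\[
\beta(w)=\frac a\ep\Big(e^{-\sigma w}+e^{-w/w_0}\Big).
\]
Since $1/w_0\le\sigma\le1$, we have $|\beta'|\le\beta$ and $\beta\le2a\ep^{-1}\max(1,e^{-\sigma w})$. Whenever $T>0$, the first estimate in \eqref{est-q} therefore gives
\begin{equation}\label{betaq}
\frac\beta q\le Ca\min(1,e^{-\sigma w}),\qquad \frac1q\le Ce^{-w/w_0}.
\end{equation}
We show that $S=T-\beta(w)g$ is positive definite along the whole path.

\emph{The initial ball.} Here $G$ is a multiple of $d^{2-n}-(\ep/2)^{2-n}$, so $q\geq(n-2)/d$. The eigenvalues of $T$ are $q/d$ and $3q^2-(n-1)q/d\geq q/d$. Thus $T\geq qg$, and \eqref{betaq} gives $S>0$ if $a$ is small.

\emph{The pole and the boundary.} Near the pole, $T\geq\frac12d^{-2}g$ and $\beta(w)=O(d^{-\sigma(n-2)})=o(d^{-2})$. Near the boundary $\beta(w)$ is bounded. There $GT=3\,dG\otimes dG/G-\nabla^2G$ is bounded below by a positive multiple of $g$, by the Hopf lemma and the strict convexity of the boundary. So $S>0$ in neighbourhoods of the pole and of the boundary, which can be chosen uniformly along the compact path.

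\emph{An interior touching point.} If $S>0$ fails somewhere, then at the first such triple $S\geq0$ and $S$ has a null vector at a point of $\Om\setminus\{p\}$. In particular $T>0$, so \eqref{est-q} and \eqref{betaq} apply. Divide the inequality of Lemma~\ref{lem-touch} by $q^2$ and use $\beta''\geq0$. This gives
\[
ac_1\,e^{-\sigma w}+\frac{a}{C_1\ln(2/\ell_1)}\,e^{-w/w_0}=-\beta'\le Ca^2e^{-\sigma w}+C\La\,e^{-w/w_0}.
\]
Fix $a$ so small that $Ca<c_1$. Since $\ln(2/\ell_1)\le C\ln(2/\ell)$, the inequality contradicts \eqref{cond} once $c_n$ is small enough.
\end{proof}

Let $L(t)=\mathcal H^{n-1}(\{G=t\})$. The logarithmic convexity of $L$ goes back to Alessandrini \cite{ale} and Laurence \cite{la} in the Euclidean setting, and it was proved in \cite{av} for surfaces with $K\le0$. In higher dimensions the formula for $L''$ has a term of indefinite sign, which Theorem~\ref{thm-main} controls.

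\begin{cor}[Isoperimetric inequality]\label{cor-iso}
Under the assumptions of Theorem~\ref{thm-main}, suppose also that $\Ric\le0$ in $\Om$. Then $(\ln L(t))''>0$ for all $t>0$.
\end{cor}

\begin{proof}
Let $\nu=\nabla G/|\nabla G|$, and let $A$ and $H=\tr A$ be the second fundamental form and the mean curvature of $\{G=t\}$. As in \cite[Section 2]{av}, the divergence theorem and the Bochner formula give $L'=-\int_{\{G=t\}}H/|\nabla G|$ and
\[
L''=\int_{\{G=t\}}\frac{\Delta(|\nabla G|^{-1})}{|\nabla G|}=\int_{\{G=t\}}\frac{2H^2-|A|^2+\big|\nabla^{\top}\ln|\nabla G|\big|^2-\Ric(\nu,\nu)}{|\nabla G|^2}.
\]
Since $A>0$ and $n\geq3$, we have $|A|^2<H^2$. The Cauchy--Schwarz inequality now gives $LL''>(L')^2$.
\end{proof}

\section{Convex domains with nonconvex level sets}

We now show that condition \eqref{cond} is sharp up to the value of the constant.

\begin{theorem}\label{thm-sharp}
Let $n\geq3$, let $o\in M$ be a point at which the sectional curvatures are not all equal, and let $Q>1$. There is $C_Q$ such that for every sufficiently small $r>0$ there exist a convex domain $\Om\subset B(o,6r)$ with interior balls of radius $re^{-C_Q/r^2}$, a pole $p\in\Om$, and points $P_-,P_0,P_+$, lying in this order on a geodesic in $\Om$, with
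\[
G(P_0)\le Q^{-1}\min\{G(P_-),G(P_+)\}.
\]
\end{theorem}

\begin{rem}
The domain is essentially a cone bundle over a geodesic. In Euclidean space the opening of a convex wedge is constant along a straight edge. Unequal sectional curvatures make the faces of the wedge strictly convex in the direction of the edge, and this leaves room for the opening to be smaller in the middle than at the ends. The difference is only of order $r^2$. However, it changes the rate at which $G$ vanishes at the edge, and it can be kept up over a number of dyadic scales of order $r^{-2}$.
\end{rem}

There is a unit vector $e\in T_oM$ for which $R(\cdot,e)e$ is not scalar on $e^\perp$. Otherwise the scalars attached to two orthogonal vectors would agree, and then all of them would agree, because $n\geq3$. Let $m=n-2$ and order the eigenvalues of this operator as $k_1\le\dots\le k_m\le k_0$, so that $k_1<k_0$.

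Take Fermi coordinates $X=(x,y,z)\in\R\times\R^m\times\R$ along the geodesic with initial vector $e$. Here $y_j$ corresponds to $k_j$ and $z$ to $k_0$. Write $\zeta=(y,z)$, and let $B_R$ be the coordinate ball. We rescale lengths by $1/r$. In $B_6$ we then have
\begin{equation}\label{fermi}
\begin{gathered}
g_{ij}=\delta_{ij}+O(r^2|\zeta|^2),\qquad \Gamma_{ij}^l=O(r^2|\zeta|),\\
\Gamma_{xx}^{y_j}=r^2k_jy_j+O(r^3|\zeta|),\qquad \Gamma_{xx}^z=r^2k_0z+O(r^3|\zeta|).
\end{gathered}
\end{equation}

For $b\in(0,\infty)^m$ write $by=(b_1y_1,\dots,b_my_m)$. The cone $\{z>|by|\}\subset\R^{m+1}$ carries a positive homogeneous harmonic function that vanishes on its boundary. We write it as
\[
z^{\mu(b)}\varphi(b;by/z),\qquad \varphi(b;0)=1 .
\]
It comes from the first Dirichlet eigenfunction of a smooth spherical domain. Hence $\mu$ and $\varphi$ are smooth, the latter up to the boundary of the unit ball, and Hadamard's formula gives $\partial\mu/\partial b_1>0$; see \cite{he}. Moreover $\mu>1$, and $\mu\to1$ as $b\to0$. We fix $\alpha>0$ such that $\mu\le3/2$ on $\mathcal B=[\alpha/10,3\alpha]^m$.

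Let $\delta>0$ be small, and let $r$ be small in terms of $\delta$. In this section and in Appendix B the constants $c,C$ may depend on $(M,g,o)$, but not on $\delta$ or $r$. The symbol $o(1)$ refers to $r\to0$ with $\delta$ fixed. We set
\[
\vartheta=\frac{600\,\delta^2}{k_0-k_1},\qquad \eta=\vartheta r^2,\qquad \tau=e^{-1/\eta},\qquad \gamma=r^{3/2},\qquad h(z)=z^{1-\eta}-\gamma z^2,
\]
\[
a_1(x)=-\delta x^2,\qquad a_j(x)=\frac{\vartheta x^2}{200}\quad(2\le j\le m),\qquad a_{m+1}(x)=(|k_0|+1)x^2 .
\]
With the convention $y_{m+1}=\tau$, we define, for $z>0$,
\[
N(x,y)=\Big(\sum_{j=1}^{m+1}e^{2r^2a_j(x)}y_j^2\Big)^{1/2},\qquad F=\alpha N-h(z).
\]
The constant coordinate $y_{m+1}$ rounds off the edge. On $\{F\le0\}\cap B_6$ we have $N\geq\tau/2$, hence $z\geq\tau^2$ and $e^{-2}\le z^\eta\le2$. The following lemma is proved in Appendix B.

\begin{lem}\label{lem-dom}
There is a convex domain $\Om\subset B_5\cap\{F<0\}$ with interior balls of radius $\tau^C$, which coincides with $\{F<0\}$ in $B_4$. Any given compact subset of $\Om_\infty=B_5\cap\{z>\alpha|y|\}$ lies in $\Om$ when $r$ is small.
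\end{lem}

To approximate $G$ near the edge we let the cone vary slowly with $x$ and $\ln z$. Put
\[
b_j(x,z)=\alpha e^{r^2a_j(x)}\frac{z}{h(z)},\qquad E(x,z)=\exp\Big(-\int_z^1\mu(b(x,s))\frac{ds}s\Big),\qquad U=E\,\varphi(b;by/z).
\]
In $\overline\Om$ we have $b\in\mathcal B$ and $|by|<z$, so $U$ is smooth and positive there. Moreover $cz^{3/2}\le E\le Cz$ and $U\le CE$. On $\partial\Om\cap B_4$ we have $1-|by|/z\le C\tau/z$, and therefore
\begin{equation}\label{Ubdry}
U\le C\tau\qquad\hbox{on }\partial\Om\cap B_4 .
\end{equation}

\begin{lem}\label{lem-U}
There is $C_2$ such that, with $p_\pm=1\pm C_2\eta$, we have in $\Om\cap B_2$
\[
\Delta U^{p_+}\geq-o(1),\qquad \Delta U^{p_-}\le o(1),\qquad \Delta U^{4/3}\geq c .
\]
\end{lem}

\begin{proof}
Fix a point $X_*$, write $b_*$ and $E_*$ for the values of $b$ and $E$ there, and let
\[
U_*(\zeta)=E_*\,(z/z_*)^{\mu(b_*)}\varphi(b_*;b_*y/z).
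\]
This function is harmonic for the flat Laplacian in $\zeta$. Its gradient at $X_*$ is comparable to $E/z$, by homogeneity and the Hopf lemma. We have
\[
z\partial_z\ln b_j=\eta+O(\gamma z),\qquad (z\partial_z)^2\ln b_j=O(\gamma z),\qquad z\partial_z\ln E=\mu(b).
\]
Consequently, at $X_*$,
\[
z\,|D_\zeta(U-U_*)|+z^2|D^2_\zeta(U-U_*)|\le C(\eta+\gamma z)E .
\]
The first two $x$-derivatives of $\ln b_j$ are $O(r^2)$, and those of $\ln E$ are $O(r^2(1+|\ln z|))$. Hence
\[
|\partial_xU|+|\partial_x^2U|+z|\partial_xD_\zeta U|\le Cr^2(1+|\ln z|)^2E .
\]
Together with \eqref{fermi} and $|\zeta|\le Cz$, these bounds give $cE/z\le|\nabla U|\le CE/z$ and $|\Delta U|\le C(\eta/z+\gamma)|\nabla U|$. Now use $|\nabla U|/U\geq c/z$, Young's inequality, and $\gamma^2/\eta=r/\vartheta=o(1)$. We get
\[
|\Delta U|\le C_2\eta\,\frac{|\nabla U|^2}{U}+o(1)\,U .
\]
Since $\Delta U^\lambda=\lambda U^{\lambda-1}\big(\Delta U+(\lambda-1)|\nabla U|^2/U\big)$ and $U\le C$, the first two assertions follow. For the third,
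\[
\Delta U^{4/3}\geq cU^{-2/3}|\nabla U|^2-o(1)\geq cE^{4/3}z^{-2}-o(1)\geq c.\qedhere
\]
\end{proof}

The cut-off argument below is of the kind used in proofs of the boundary Harnack principle; compare \cite{ds}.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Take $\Om$ from Lemma~\ref{lem-dom} and $p=(0,0,3)$, and normalize $G$ by $-\Delta G=\delta_p$. By domain monotonicity, $G\le C$ in $\Om\cap B_2$, and on each compact subset of $\Om_\infty$ the function $G$ has a positive lower bound independent of $\delta$ and $r$. Let $\psi=|\zeta|^2+(|x|-1)_+^3$. Then $|\Delta\psi|\le C$ in $B_2$ and $\psi\geq c$ on $\partial B_2$.

\emph{Upper bound.} Fix $c'>0$ such that $c'U^{4/3}\le U^{p_-}$ in $\Om\cap B_2$, and $C'$ such that $C'\psi\geq G$ on $\Om\cap\partial B_2$. For a large constant $C''$, Lemma~\ref{lem-U} shows that $C''(U^{p_-}-c'U^{4/3})+C'\psi$ is superharmonic in $\Om\cap B_2$. It dominates $G$ on the boundary of this set. Hence
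\begin{equation}\label{up}
G\le C\,(U^{p_-}+\psi)\qquad\hbox{in }\Om\cap B_2 .
\end{equation}

\emph{Lower bound.} For a small constant $\lambda>0$ let $O=\Om\cap B_2\cap\{U<\lambda\}$, and put
\[
W=U^{p_+}+U^{4/3}-C'\lambda\psi-C'\tau .
\]
If $C'$ is large, independently of $\lambda$, then $W\le0$ on $\partial O\cap\partial B_2$. By \eqref{Ubdry}, also $W\le0$ on $\partial O\cap\partial\Om$. Now fix $\lambda$ so small that $\Delta W\geq0$, which is possible by Lemma~\ref{lem-U}. On the rest of $\partial O$ we have $U=\lambda$, and so $z\geq c\lambda$ and $1-|by|/z\geq c\lambda$. Since $b_j\to\alpha$ uniformly for $z\geq c\lambda$, these points lie in a fixed compact subset of $\Om_\infty$. There $G\geq c$ and $W\le2\lambda$. Thus
\begin{equation}\label{low}
G\geq c\,W\qquad\hbox{in }O .
\end{equation}

\emph{The three points.} Let $P_\pm=(\pm1,0,\sqrt\tau)\in O$. Along the geodesic from $P_-$ to $P_+$, equation \eqref{fermi} gives $\ddot\zeta=O(r^2|\zeta|)$. Hence $\zeta=(0,\sqrt\tau)+O(r^2\sqrt\tau)$ along it. Let $P_0$ be a point at which it meets $\{x=0\}$.

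Write $E_0=E(0,\sqrt\tau)$ and $E_1=E(\pm1,\sqrt\tau)$. Both numbers lie in $[\tau^{3/4},\tau^{1/2}]$, so their powers with exponent $\pm C_2\eta$ lie between $e^{-C_2}$ and $e^{C_2}$. At all three points $\psi\le C\tau$. Therefore \eqref{up} and \eqref{low} give
\[
G(P_0)\le CE_0,\qquad G(P_\pm)\geq cE_1 .
\]
When $x$ goes from $0$ to $1$, the number $\ln b_1$ decreases by $r^2\delta$, and each other $\ln b_j$ increases by $r^2\vartheta/200$. Since $\partial\mu/\partial b_1\geq c$ on $\mathcal B$, we obtain
\[
\ln\frac{E_1}{E_0}=\int_{\sqrt\tau}^1\big(\mu(b(0,s))-\mu(b(1,s))\big)\frac{ds}s\geq\frac{r^2(c\delta-C\vartheta)}{2\eta}\geq\frac c\delta-C .
\]
Choose $\delta$ so small that $G(P_\pm)\geq Q\,G(P_0)$. In the original metric, $\Om$ lies in $B(o,6r)$ and has interior balls of radius $r\tau^C=re^{-C/(\vartheta r^2)}$.
\end{proof}

\begin{cor}\label{cor-char}
For a connected Riemannian manifold $M^n$, $n\geq2$, the following are equivalent.
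\begin{enumerate}
\item Every point has a neighbourhood in which all Green functions of all convex domains have geodesically convex superlevel sets.
\item Either $n=2$, or $M$ has constant sectional curvature.
\end{enumerate}
\end{cor}

\begin{proof}
If $n\geq3$ and (1) holds, then by Theorem~\ref{thm-sharp} all sectional curvatures agree at each point, and Schur's lemma gives (2). For $n=2$, statement (1) follows from Theorem~\ref{thm-surf}.

In constant curvature we use the following theorem, due to \cite{gab, lew} in Euclidean space and to \cite{mz} in the other space forms. If $\Om'\Subset\Om$ are smooth strictly convex domains, then the harmonic function in $\Om\setminus\overline{\Om'}$ that equals $0$ on $\partial\Om$ and $1$ on $\partial\Om'$ has strictly convex level sets. Take $\Om'=B(p,t)$. After multiplication by suitable constants these functions converge to $G$ as $t\to0$, and the convexity of superlevel sets passes to the limit.
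\end{proof}

\section*{Appendix A: Proof of Lemma~\ref{lem-touch}}

Let $\mathcal L=\Delta-2\nabla_{\nabla w}$, where $\Delta$ is the rough Laplacian on tensors. Since $G$ is harmonic, $\mathcal L(f/G)=(\Delta f)/G$ for every tensor field $f$. The Ricci identities give
\[
\Delta\,dG=\dv\nabla^2G=\Ric(\nabla G,\cdot),\qquad |\Delta\nabla^2G|\le C\La\big(|\nabla^2G|+|\nabla G|\big).
\]
Hence $\mathcal L\,dw=\Ric(\nabla w,\cdot)$. Also $\mathcal Lw=-q^2$, so that $\mathcal L\beta(w)=(\beta''-\beta')q^2$.

Let $e$ be a unit null vector of $S$ at $x$. Write $W=\nabla^2w$ and $w_e=\langle\nabla w,e\rangle$. The two expressions for $T$ give
\[
We=\beta e-2w_e\nabla w,\qquad\quad 3q|w_e|\le\beta+|\nabla^2G|/G .
\]
Let $\mathcal E$ denote any quantity bounded by $C\La(|\nabla^2G|/G+\beta+q)$. By the last inequality, $w_e\Ric(\nabla w,e)=\mathcal E$. From $T=3\,dw\otimes dw-\nabla^2G/G$ we compute
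\begin{align*}
(\mathcal LS)(e,e)&=6|We|^2-(\beta''-\beta')q^2+\mathcal E\\
&=6\beta^2-24\beta w_e^2+24q^2w_e^2-(\beta''-\beta')q^2+\mathcal E,\\
(\dv S)(e)&=2q^2w_e+4W(\nabla w,e)-\beta'w_e+\Ric(\nabla w,e)\\
&=(4\beta-6q^2-\beta')w_e+\Ric(\nabla w,e),\\
\tr S&=3q^2-n\beta .
\end{align*}
Choose a vector field $\xi$ with $\xi(x)=e$ and $\nabla\xi(x)=2w_e\,{\rm Id}$. The function $S(\xi,\xi)$ is nonnegative and vanishes at $x$. Since $Se=0$, at $x$ we get
\begin{align*}
0\le\mathcal L\big(S(\xi,\xi)\big)&=(\mathcal LS)(e,e)+8w_e(\dv S)(e)+8w_e^2\tr S\\
&=6\beta^2-(\beta''-\beta')q^2-8\big((n-1)\beta+\beta'\big)w_e^2+\mathcal E .
\end{align*}
The terms in $q^2w_e^2$ have cancelled. As $|\beta'|\le\beta$, the term in $w_e^2$ is nonpositive, and the lemma follows.\qed

\section*{Appendix B: Proof of Lemma~\ref{lem-dom}}

We first show that $\{F=0\}\cap B_6$ is strictly convex. On this hypersurface $N$, $z$ and $|\zeta|$ are comparable. Since $\eta=o(\gamma)$ and $e^{-2}\le z^\eta\le2$, we have
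\[
c\le h'\le C,\qquad zh'=(1+O(\gamma))\,h,\qquad -\frac{h''}{(h')^2}\geq\frac{\eta}{2h}+c\gamma .
\]
Let $\xi=(\xi_0,\xi_1,\dots,\xi_m,\xi_z)$ be a tangent vector, and put $\xi_{m+1}=0$. Set $Y_j=e^{r^2a_j}y_j$, so that $N=|Y|$, and let $\omega=Y/N$. Along the coordinate line with velocity $\xi$, the first two derivatives of $Y$ are
\[
V_j=e^{r^2a_j}\xi_j+r^2a_j'\xi_0Y_j,\qquad \dot V_j=2r^2a_j'\xi_0V_j+(r^2a_j''-r^4a_j'^2)\,\xi_0^2\,Y_j .
\]
Write $V=v\omega+V^\perp$ with $V^\perp\perp\omega$. Then $\dot N=v$ and $\ddot N=|V^\perp|^2/N+\langle\omega,\dot V\rangle$. Tangency means that $\alpha v=h'\xi_z$. Using $h=\alpha N$, we find that the coordinate Hessian of $F$ satisfies
\[
\frac1\alpha D^2F(\xi,\xi)\geq\frac{|V^\perp|^2}{N}+\frac{\eta v^2}{2N}+c\gamma v^2+2r^2\xi_0\sum_ja_j'\omega_jV_j+r^2N\xi_0^2\Big(\sum_ja_j''\omega_j^2-Cr^2\Big).
\]
In the mixed sum, the term with $j=m+1$ is nonnegative, because $V_{m+1}=r^2a_{m+1}'\xi_0N\omega_{m+1}$. For the other terms we insert $V_j=v\omega_j+V_j^\perp$ and apply the inequalities of Young and Jensen:
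\[
2r^2\Big|\xi_0\sum_{j\le m}a_j'\omega_jV_j\Big|\le\frac{\eta v^2}{2N}+\frac{2r^2}{\vartheta}N\xi_0^2\sum_{j\le m}a_j'^2\omega_j^2+\frac{|V^\perp|^2}{2N}+Cr^4N\xi_0^2 .
\]

We turn to the Christoffel symbols. Put $k_{m+1}=0$. Since $y_j\partial_{y_j}N=N\omega_j^2$ and $zh'=\alpha N(1+O(\gamma))$, formula \eqref{fermi} gives
\[
-\Gamma_{xx}^l\partial_lF=\alpha r^2N\Big(\sum_{j=1}^{m+1}(k_0-k_j)\omega_j^2+O(r)\Big).
\]
The components $\xi_\zeta$ of $\xi$ other than $\xi_0$ satisfy $|\xi_\zeta|\le C|V|+Cr^2N|\xi_0|$. So the remaining Christoffel terms are bounded by
\[
Cr^2N\big(|\xi_0||\xi_\zeta|+|\xi_\zeta|^2\big)\le Cr^{7/4}|V|^2+Cr^{9/4}N\xi_0^2 .
\]
As $r^{7/4}=o(\gamma)$, the Riemannian Hessian satisfies
\[
\frac1\alpha\nabla^2F(\xi,\xi)\geq c\gamma|V|^2+r^2N\xi_0^2\Big(\min_j\Pi_j-Cr^{1/4}\Big),
\]
where $\Pi_j=a_j''+k_0-k_j-2a_j'^2/\vartheta$ for $j\le m$, and $\Pi_{m+1}=a_{m+1}''+k_0$. For $|x|\le6$ our choices give
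\[
\Pi_1\geq\tfrac12(k_0-k_1)-2\delta,\qquad \Pi_j\geq\vartheta/400\quad(2\le j\le m),\qquad \Pi_{m+1}\geq2 .
\]
Since $N\geq\tau/2$, and $\tau$ is smaller than any power of $r$, we conclude that $\nabla^2F(\xi,\xi)\geq\tau^2|\xi|^2$ for all tangent $\xi$.

It remains to close up the domain. Put $F_1=F$ and $F_2=|X|^2-25$. Within distance $\tau^3$ of $\{F\le0\}\cap B_6$, the derivatives of $F$ up to order three are bounded by $\tau^{-C}$, and $|\partial_zF|\geq c$. So, if $s$ is a sufficiently high fixed power of $\tau$, then
\[
\nabla^2F_i+s^{-1}dF_i\otimes dF_i>0\qquad\hbox{on }\{-s\le F_i\le0\}\cap B_6,\quad i=1,2 .
\]
With $p=(0,0,3)$, we also have $dF_i(X-p)\geq c$ on these sets. For $F_2$ this is clear, and for $F_1$ it follows from $dF(X-p)=3h'+o(1)$.

Let $\theta(t)=e^{-3/(1+t)}$ for $t>-1$ and $\theta(t)=0$ otherwise. Then $\theta''\geq\theta'\geq0$ for $t\le0$. Define
\[
\Om=\big\{X\in B_6:\ z>0,\ \Phi(X)<\theta(0)\big\},\qquad \Phi=\theta(F_1/s)+\theta(F_2/s).
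\]
On $\partial\Om$ both $F_i$ are nonpositive, and at least one of the two terms of $\Phi$ is at least $\theta(0)/2$. Hence $\nabla^2\Phi>0$ and $d\Phi(X-p)\geq c/s$ on $\partial\Om$. Thus $\Om$ is smooth and star-shaped about $p$, and it is a convex domain. Since $|\nabla^2\Phi|\le\tau^{-C}$ near $\overline\Om$, it has interior balls of radius $\tau^C$, after enlarging $C$. In $B_4$ the second term of $\Phi$ vanishes, so $\Om$ agrees there with $\{F<0\}$. The last assertion of the lemma holds because $s\to0$ and $F\to\alpha|y|-z$ uniformly as $r\to0$.\qed

\end{document}
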